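# The Planar Affine λ-calculus and First-order Logic on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over strings, the non-commutative affine λ-calculus λ℘ computes exactly the first-order transductions. The known proofs go through aperiodic monoids, and over trees aperiodicity does not imply first-order definability. We show that planarity does: every λ℘-definable tree-to-tree function is a first-order transduction. Conversely, λ℘ with look-around defines all first-order properties of trees. Look-around is necessary, because the λ℘-definable tree languages are not closed under intersection. The main step is that reachability for planar tree-walking automata, even nondeterministic ones, is first-order definable. We also confirm the conjecture of Pradic and Price that non-affine access to an input string yields exactly the first-order polyblind functions.

**Keywords:** non-commutative linear logic, first-order logic, tree transducers, tree-walking automata, planar diagrams

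## 1 Introduction

The "implicit automata" programme of Nguyễn and Pradic describes classes from automata theory by means of typed λ-calculi. Its first result was that the affine λ-calculus without exchange, λ℘, defines the star-free languages [11]. Pradic and Price [13] extended this to first-order string transductions by interpreting terms as planar diagrams. They then asked which *tree* languages λ℘ recognizes. An extension of planarity to tree-walking automata was also proposed in [10].

The string proofs do not suggest an answer. They show that some monoid is aperiodic, which on strings amounts to first-order definability. On trees it does not: the true Boolean formulas over ∧ and ∨ form an aperiodic language that is not first-order [4, §5.3.2], although a tree-walking automaton recognizes it. Our main result is that planarity nevertheless forces first-order definability.

**Theorem 1.1.** *Every λ℘-definable tree-to-tree function is a first-order transduction. In particular, every λ℘-definable tree language is first-order definable.*

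For a converse, we allow the preprocessing that is customary for tree transducers: each node may be annotated with the answer to a query about it. We require the queries to be λ℘-definable themselves. A finite sequence of such annotations is a *λ℘-cascade*.

**Theorem 1.2.** *The λ℘-cascades are exactly the first-order relabellings. Hence a tree language is first-order definable if and only if it is λ℘-definable with look-around.*

On strings this preprocessing is superfluous. On trees it is not.

**Theorem 1.3.** *There are two λ℘-definable tree languages whose intersection is not λ℘-definable.*

So the tree languages of λ℘ form a proper subclass of the first-order ones, and they generate all of these under look-around. No logic closed under conjunction describes the subclass exactly. Our converse concerns languages and relabellings; we claim none for arbitrary tree-to-tree transductions.

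The proof of Theorem 1.1 is topological. The diagrams of a transducer, glued along an input tree, form a graph drawn in a disc, with boundedly many vertices on each tree edge. The rightmost vertices of the tree edges lie on the boundary of the disc, in postorder. One of them fails to reach another exactly when some *interval* of the boundary blocks the way. First-order logic can quantify over intervals, and the paths that avoid the boundary are handled by induction on the width. Theorem 1.2 then follows from a decomposition theorem of Schlingloff and three small λ-terms. Theorem 1.3 comes from studying contexts crossed by as few wires as possible.

**Plan of the paper.** Section 2 recalls first-order logic on trees, λ℘ and its diagrams. Section 3 defines the tree functions and queries of λ℘, and planar tree-walking automata. Section 4 proves the three theorems. Section 5 settles the conjecture of [13, §5.2] on polyblind functions and lists some open questions.

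**Related work.** Planar two-way automata were suggested by Hines and shown to capture the star-free languages in [10]. Auinger [1] proved a closely related result on Jones monoids. Commutative affine tree transducers are translated to tree-walking transducers in [12] and [13].

The closest antecedent of our reachability theorem is the result of Barrington, Lu, Miltersen and Skyum [3] that connectivity in grids of constant width is in AC⁰, at a level given by the width. It corresponds to unary trees. The idea of replacing a path by the absence of a cut, one unit of width at a time, comes from that setting. Peeling a planar graph from its outer face is also a standard technique [2].

First-order logic on trees has been described through temporal logic [14] and wreath products [6]. Bojańczyk and Doumane [5] describe first-order tree transductions by prime functions and combinators.

## 2 Background

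### 2.1 Trees and first-order logic

Trees are finite and are built over finite ranked alphabets. We write $vj$ for the $j$-th child of a node $v$. First-order formulas may use the labels, the predicates "is a $j$-th child" and the ancestor order.

A *first-order transduction* is given by a finite set $C$ and by formulas indexed by elements $c,c'\in C$. These formulas say which pairs $(v,c)$ are output nodes, what their labels and child numbers are, and when $(v,c)$ is an ancestor of $(v',c')$. A *first-order relabelling* keeps the shape of the tree and chooses the new label of each node by formulas with one free variable. Both classes are closed under composition, and inverse images of first-order languages under them are first-order.

A *query* is a property of pairs $(t,v)$, where $v$ is a node of $t$. Its *characteristic relabelling* appends to each label a bit telling whether the query holds at that node.

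**Theorem 2.1** (Schlingloff [14]; in this form, [5, §5]). *Every first-order relabelling is a composition of arity-preserving letter-to-letter maps and of characteristic relabellings of the following queries, where $A$ and $B$ are sets of letters:*

- *Child: $v$ is a $j$-th child;*
- *Until: some proper descendant $w$ of $v$ has its label in $B$, and all nodes strictly between $v$ and $w$ have their labels in $A$;*
- *Since: the same, with $w$ a proper ancestor of $v$.*

### 2.2 The planar λ-calculus λ℘

*Purely affine types* are built from a base type $o$ with $\multimap$. A ranked alphabet $\Gamma$ provides a constant $c:o\multimap\dots\multimap o\multimap o$ with $k$ arguments for each letter of arity $k$. Constants may be used freely. Typing contexts are lists, and there is no exchange rule:

$$
\frac{c:\tau\text{ a constant}}{\Delta\vdash c:\tau}\qquad
\frac{}{\Delta,x:\tau,\Delta'\vdash x:\tau}\qquad
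\frac{\Delta,x:\tau\vdash u:\sigma}{\Delta\vdash\lambda x.\,u:\tau\multimap\sigma}\qquad
\frac{\Delta\vdash u:\tau\multimap\sigma\quad\Delta'\vdash u':\tau}{\Delta,\Delta'\vdash u\,u':\sigma}
$$

Terms come with their derivations. They have β-normal forms of the same type [13, §2.2]. The closed normal terms of type $o$ are the trees over $\Gamma$.

The full calculus also has an unrestricted arrow $\to$, whose arguments must have no free affine variable. We need it only for Church encodings and in Section 5.1.

### 2.3 Planar diagrams

We recall the category of [13, §3.2]. Its objects are words over $\{+,-\}$. The *points* of a morphism $A\to B$ are the positions of $A$ from left to right, followed by those of $B$ from right to left, in this cyclic order. A point is a *source* if it is a $+$ of $A$ or a $-$ of $B$, and a *target* otherwise.

A morphism, or *diagram*, is a non-crossing partial matching of the points. Each edge goes from a source to a target and is labelled by a word. Composition glues two diagrams and follows the paths, concatenating labels and deleting loops and dangling paths. The tensor $\otimes$ is juxtaposition, and the category is monoidal closed. We write $D\le D'$ when every labelled edge of $D$ is one of $D'$.

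Choose an object $[\![o]\!]$ and a diagram for each constant. Every term $u$ then denotes a diagram $[\![u]\!]$. It is built from one copy of the chosen diagram for each occurrence of a constant, by composing and tensoring with unlabelled diagrams. By uncurrying, we view the diagram of a closed term $d:\tau_1\multimap\dots\multimap\tau_k\multimap\sigma$ as a morphism $[\![\tau_1]\!]\otimes\dots\otimes[\![\tau_k]\!]\to[\![\sigma]\!]$.

**Proposition 2.2** ([13, §4.1]). *For closed terms, $[\![d\,u_1\cdots u_k]\!]=[\![d]\!]\circ([\![u_1]\!]\otimes\dots\otimes[\![u_k]\!])$. If $u_{\mathrm{NF}}$ is the normal form of $u$, then $[\![u_{\mathrm{NF}}]\!]\le[\![u]\!]$.*

The constants in [13] have arity at most one, but the proof makes no use of their types.

## 3 Tree functions and queries in the planar affine λ-calculus

### 3.1 Definable tree functions

**Definition 3.1.** A *λ℘-transducer* from $\Sigma$ to $\Gamma$ consists of a purely affine type $\kappa$ and of the following closed terms over the constants of $\Gamma$:

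- for each $a\in\Sigma$ of arity $k$, a term $d_a:\kappa\multimap\dots\multimap\kappa\multimap\kappa$ with $k$ arguments;
- a term $\mathit{out}:\kappa\multimap o$.

Let $t^d$ be the term obtained from a tree $t$ by replacing each letter $a$ with $d_a$. The transducer maps $t$ to the normal form of $\mathit{out}\;t^d$. Such functions are called *λ℘-definable*. A language is λ℘-definable if its characteristic function is, where $\Gamma$ consists of two leaves $\mathsf{yes}$ and $\mathsf{no}$.

These are the functions computed on Church encodings by closed terms of type $\mathrm{Tree}_\Sigma[\kappa]\multimap\mathrm{Tree}_\Gamma$, by the usual inspection of normal forms (see [13, §3.1] and [12]).

For terms of type $o\multimap o$, we use the abbreviations
$$\mathsf I=\lambda z.\,z,\qquad \mathsf Y=\lambda z.\,\mathsf{yes},\qquad \mathsf N=\lambda z.\,\mathsf{no},\qquad u\circ u'=\lambda z.\,u\,(u'\,z).$$
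A composite of copies of $\mathsf I$, $\mathsf Y$ and $\mathsf N$ reduces to its leftmost factor other than $\mathsf I$, or to $\mathsf I$ if there is none.

**Example 3.2.** Take a binary letter $f$, unary letters $g_1,g_2$ and leaves $a_1,a_2$. For $i=1,2$, let
$$L_i=\{t\mid\text{every leaf }a_i\text{ of }t\text{ has an ancestor }g_i\}.$$
It is defined by $\kappa=o\multimap o$, $\mathit{out}=\lambda x.\,x\,\mathsf{yes}$ and
$$d_f=\lambda xy.\,x\circ y,\quad d_{g_i}=\lambda x.\,\mathsf I,\quad d_{g_{3-i}}=\lambda x.\,x,\quad d_{a_i}=\mathsf N,\quad d_{a_{3-i}}=\mathsf I.$$
Indeed, $t^d$ reduces to $\mathsf I$ if $t\in L_i$, and to $\mathsf N$ otherwise.

### 3.2 Look-around

We present a pair $(t,v)$ as a *zipper*, that is, by marking the path to $v$. The label $a$ of $v$ becomes $a^\bullet$. The label $a$ of a proper ancestor of $v$ becomes $a^i$ if the path continues through its $i$-th child. Other labels are unchanged.

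**Definition 3.3.** A *λ℘-query* is a query of the form "the zipper of $(t,v)$ belongs to $L$", with $L$ a λ℘-definable language. A *λ℘-cascade* is a composition of arity-preserving letter-to-letter maps and of characteristic relabellings of λ℘-queries. A language is *λ℘-definable with look-around* if it is the inverse image of a λ℘-definable language under a λ℘-cascade.

### 3.3 Planar tree-walking automata

We extend the automata of [10] to trees. The head sits on the edge above a node, and the states are $1,\dots,n$.

**Definition 3.4.** A *box* of width $n$ and arity $k$ is a directed graph on the *ports*
$$(1,1),\dots,(1,n),\ (2,1),\dots,(2,n),\ \dots,\ (k,1),\dots,(k,n),\ (0,n),\dots,(0,1)$$
in which no two edges with four distinct endpoints alternate in this cyclic order. A *planar tree-walking automaton* of width $n$ assigns to each letter a box of width $n$ and of the same arity.

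Its *configuration graph* $G(t)$ has the vertices $(v,i)$, for $v$ a node of $t$ and $1\le i\le n$. For each node $v$, it contains a copy of the box of the label of $v$. In this copy, the port $(0,i)$ is the vertex $(v,i)$, and the port $(j,i)$ with $j\ge1$ is the vertex $(vj,i)$.

Ports may have any degree, so these automata are nondeterministic. We fix no acceptance condition, since we will define the whole reachability relation.

## 4 Equivalence between first-order logic and λ℘ with look-around

### 4.1 Planar reachability is first-order

**Theorem 4.1.** *For every planar tree-walking automaton of width $n$ and all $i,j\le n$, there is a first-order formula $\varphi_{ij}(x,y)$ of quantifier rank $O(n)$ expressing that $(y,j)$ is reachable from $(x,i)$ in $G(t)$.*

Fix the automaton and a tree $t$. Let $G_m$ be the subgraph of $G(t)$ induced by the vertices $(v,i)$ with $i\le m$.

In *postorder*, $u$ precedes $v$ if $u$ is a proper descendant of $v$, or if $u$ and $v$ lie in the subtrees at $wi$ and $wj$ for some $w$ and $i<j$. This order is first-order definable. We regard it as a cyclic order, and an *interval* is a nonempty set of cyclically consecutive nodes.

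**Lemma 4.2.** *Let $1\le m\le n$. Let $a,b,c,d$ be distinct nodes such that $\{a,b\}$ and $\{c,d\}$ alternate in postorder. Then every undirected walk of $G_m$ from $(a,m)$ to $(b,m)$ shares a vertex with every undirected walk of $G_m$ from $(c,m)$ to $(d,m)$.*

*Proof.* For each node, take a round disc and place on its boundary the ports $(j,i)$ with $i\le m$, in their cyclic order. Draw the edges between these ports as straight chords. Distinct chords meet only at endpoints.

For each $j$, choose a closed boundary arc $S_j$ containing $(j,1),\dots,(j,m)$. One of its ends lies slightly beyond $(j,1)$, and the other is exactly $(j,m)$. These arcs can be taken pairwise disjoint. Glue the arc $S_j$ of each node $v$ to the arc $S_0$ of $vj$, matching the ports. Discs glued along arcs in the pattern of a tree form a disc, and $G_m$ is drawn in this disc without crossings.

The ends of the glued arcs stay on the boundary, so all vertices $(v,m)$ lie there. To find their order, consider the part of the disc formed by the subtree at $v$. Follow its boundary away from $S_0$, starting at the end near $(0,1)$. We go around the part for $v1$ and reach $(v1,m)$, then around the part for $v2$ and reach $(v2,m)$, and so on. We finish at $(v,m)$. By induction, the vertices $(v,m)$ appear in postorder.

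By the Jordan curve theorem, two curves in a disc that join alternating pairs of boundary points intersect. The drawing has no crossings, so the two walks share a vertex. ∎

For vertices $p,q$ of $G_m$, write $p\leadsto q$ if $G_m$ has a directed path from $p$ to $q$ whose inner vertices all lie in $G_{m-1}$. Paths of length $0$ and $1$ are allowed. Call an interval $J$ *sealed* if there are no $c\notin J$ and $d\in J$ with $(c,m)\leadsto(d,m)$.

**Lemma 4.3.** *The vertex $(v,m)$ is reachable from $(u,m)$ in $G_m$ if and only if every sealed interval containing $v$ contains $u$.*

*Proof.* A path from $(u,m)$ to $(v,m)$ splits into $\leadsto$-steps between vertices of the form $(w,m)$. If an interval contains $v$ but not $u$, one of these steps enters it, so it is not sealed.

Conversely, let $X$ be the set of nodes $w$ such that $(w,m)$ is reachable from $(u,m)$ in $G_m$, and suppose $v\notin X$. Let $J$ be the maximal interval containing $v$ and disjoint from $X$. Since $u\in X$, we have $u\notin J$. The nodes $a$ and $b$ just before and just after $J$ belong to $X$. We show that $J$ is sealed.

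Suppose $(c,m)\leadsto(d,m)$ with $c\notin J$ and $d\in J$. Since $d\notin X$, we have $c\notin X$. The complement of $J$ is the interval from $b$ to $a$, and it contains $c\notin\{a,b\}$. Hence $a\neq b$, and $\{a,b\}$ and $\{c,d\}$ alternate.

Paths from $(u,m)$ to $(a,m)$ and to $(b,m)$ together form an undirected walk from $(a,m)$ to $(b,m)$. Every vertex of this walk is reachable from $(u,m)$. By Lemma 4.2, one of them lies on the directed path from $(c,m)$ to $(d,m)$. So $d\in X$, a contradiction. ∎

*Proof of Theorem 4.1.* We define reachability in $G_m$ by induction on $m$, by formulas that do not depend on $t$. Quantifying over a vertex amounts to quantifying over a node and making a finite case distinction. The edge relation is first-order, and $G_0$ is empty.

Suppose reachability in $G_{m-1}$ is definable. Then so is $\leadsto$. Indeed, $p\leadsto q$ holds if and only if one of the following does:

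- $p=q$, or there is an edge $p\to q$;
- there are edges $p\to p'$ and $q'\to q$ such that $q'$ is reachable from $p'$ in $G_{m-1}$.

An interval is specified by its two ends. So Lemma 4.3 gives a first-order definition of reachability in $G_m$ between vertices of the form $(w,m)$.

Finally, $q$ is reachable from $p$ in $G_m$ if and only if either $p\leadsto q$, or there are nodes $u,v$ such that $p\leadsto(u,m)$, the vertex $(v,m)$ is reachable from $(u,m)$, and $(v,m)\leadsto q$. Each induction step increases the quantifier rank by a constant. ∎

### 4.2 From λ℘-transducers to first-order transductions

We first take the labels of diagrams into account. Fix objects $K$ and $K'$, a diagram $O:K\to K'$, and a diagram $D_a:K^{\otimes k}\to K$ for each letter $a$ of arity $k$. Put
$$D(a(t_1,\dots,t_k))=D_a\circ(D(t_1)\otimes\dots\otimes D(t_k)).$$
A *token* of $t$ is a pair $(v,\ell)$, where $v$ is a node with some label $a$ and $\ell$ is an occurrence of a letter in the edge labels of $D_a$. When $v$ is the root, $\ell$ may also be an occurrence in $O$. Thus $\ell$ ranges over a fixed finite set.

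**Lemma 4.4.** *Let $p,q$ be points of $K'$. The existence of an edge from $p$ to $q$ in $O\circ D(t)$ is a first-order property of $t$. When this edge exists, its label is spelled by a sequence of distinct tokens. Membership in this sequence and its order are first-order definable.*

*Proof.* Put a new unary root above $t$ to carry $O$. This is a first-order transduction, so formulas about the new tree translate into formulas about $t$. Once labels are forgotten and unused ports are added, the diagrams $D_a$ and $O$ are boxes of width $\max(|K|,|K'|)$. So Theorem 4.1 applies to the graph obtained by gluing them.

By the definition of composition, the edge from $p$ to $q$ exists exactly when $p\ne q$ and this graph has a directed path $\pi$ from $p$ to $q$. Its label is the concatenation of the labels along $\pi$.

A glued point is a source on one side and a target on the other. Hence all in-degrees and out-degrees are at most one. Moreover, no edge enters $p$ or leaves $q$. So $\pi$ is simple, and it consists of the edges whose source is reachable from $p$. An edge $e$ precedes an edge $e'$ on $\pi$ exactly when the source of $e'$ is reachable from the target of $e$. Tokens on the same edge are compared by their positions in its label. ∎

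*Proof of Theorem 1.1.* We may assume that each letter of $\Gamma$ occurs at most once in the whole transducer. To arrange this, give the occurrences distinct names and restore the old names by a letter-to-letter map.

Take $[\![o]\!]={-}{+}$. Interpret a constant $c$ of arity $k\geq1$ by the diagram $({-}{+})^{\otimes k}\to{-}{+}$ with the following edges, where $c_0,\dots,c_k$ are new letters:

- from the $-$ of the output to the $-$ of input $1$, labelled $c_0$;
- for $0<i<k$, from the $+$ of input $i$ to the $-$ of input $i+1$, labelled $c_i$;
- from the $+$ of input $k$ to the $+$ of the output, labelled $c_k$.

For $k=0$, take a single edge labelled $c_0$. Every edge joins cyclically adjacent points, so these diagrams are planar. By induction, a tree $s$ denotes the diagram with a single edge labelled by its Euler tour,
$$\mathrm{tour}(c(s_1,\dots,s_k))=c_0\,\mathrm{tour}(s_1)\,c_1\cdots\mathrm{tour}(s_k)\,c_k .$$
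This diagram is maximal for $\le$. By Proposition 2.2, every closed term of type $o$ therefore denotes the tour of its normal form.

Let $t$ be an input. In $\mathit{out}\;t^d$, rename each constant $c$ to $c^v$, where $v$ is the node that contributed it. For the constants of $\mathit{out}$, take $v$ to be the root. Each $c^v$ occurs at most once, and affine reduction duplicates nothing. So the normal form $s$ of the renamed term is the output tree, with its nodes named by distinct pairs $(v,c)$.

Apply Lemma 4.4 with $D_a=[\![d_a]\!]$ and $O=[\![\mathit{out}]\!]$. Each letter $c_i$ occurs at most once in these diagrams, and its token at $v$ spells the letter $c^v_i$ of $\mathrm{tour}(s)$. So first-order logic can tell which letters $c_i^v$ occur in $\mathrm{tour}(s)$, and in which order. This defines the output:

- $(v,c)$ is a node, labelled $c$, if $c^v_0$ occurs;
- if $c$ has arity $k$, then $(v,c)$ is a proper ancestor of $(w,e)$ if $e^w_0$ lies strictly between $c^v_0$ and $c^v_k$;
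- $(w,e)$ is a $j$-th child if the letter just before $e^w_0$ has subscript $j-1$.

A λ℘-definable language is the inverse image of the tree $\mathsf{yes}$ under such a transduction, so it is first-order. ∎

In particular, no λ℘-transducer evaluates Boolean formulas.

### 4.3 From first-order logic to λ℘

*Proof of Theorem 1.2.* The labels of the zipper of $(t,v)$ are first-order definable in $t$ with the parameter $v$. By Theorem 1.1, every λ℘-query is thus first-order, and every λ℘-cascade is a first-order relabelling.

For the converse, it suffices to define the three queries of Theorem 2.1. Take $\kappa=o\multimap o$ and $\mathit{out}=\lambda x.\,x\,\mathsf{no}$. For a letter of arity $k$, the transition term is $\lambda x_1\dots x_k.\,b$, where $b$ is given by the table below. Here $\vec x$ stands for $x_1\circ\dots\circ x_k$, or for $\mathsf I$ when $k=0$.

| Query | unmarked $a$ | $a^\bullet$ | $a^i$ |
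|---|---|---|---|
| Child | $\mathsf I$ | $\mathsf I$ | $x_i\circ\mathsf Y$ if $i=j$; otherwise $x_i\circ\mathsf N$ |
| Until | $\mathsf Y$ if $a\in B$; $\vec x$ if $a\in A\setminus B$; otherwise $\mathsf I$ | $\vec x$ | $x_i$ |
| Since | $\mathsf I$ | $\mathsf I$ | $x_i\circ\mathsf Y$ if $a\in B$; $x_i$ if $a\in A\setminus B$; otherwise $x_i\circ\mathsf N$ |

Each body uses its variables at most once and in order, so all these terms are typable.

For Until, an unmarked subtree evaluates to $\mathsf Y$ if some downward path from its root is labelled by a word of $A^*B$, and to $\mathsf I$ otherwise. The marked node takes the disjunction over its children, and its ancestors pass the result up.

For Child and Since, the marked node evaluates to $\mathsf I$. The nearest ancestor that contributes $\mathsf Y$ or $\mathsf N$ fixes the result. If there is none, the answer is $\mathsf{no}$, as required.

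Finally, let $L$ be a first-order language. A first-order relabelling can record at every node whether the tree is in $L$. A transducer with $\kappa=o$ reads this bit at the root and discards its arguments. Conversely, a language definable with look-around is first-order by Theorem 1.1 and the first paragraph. ∎

The queries above all use the type $o\multimap o$. Combined with Theorem 1.1, this gives a decomposition: a λ℘-definable language of any iteration type is recognized by a cascade of queries of this one type.

### 4.4 Look-around is necessary

*Proof of Theorem 1.3.* Suppose that some transducer defines $L=L_1\cap L_2$, where $L_1$ and $L_2$ are the languages of Example 3.2.

Take $[\![o]\!]={-}{+}{+}$. Interpret $\mathsf{yes}$ and $\mathsf{no}$ by the two diagrams with a single unlabelled edge. Both are maximal, so by Proposition 2.2 the diagram of $t^d$ determines whether $t\in L$.

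From now on we forget polarities, so that objects are numbers of points. Let $n$ be the number of points of $[\![\kappa]\!]$. A tree $t$ denotes a diagram $[\![t]\!]:0\to n$. A *context* $C$, that is, a tree with one hole, denotes $[\![C]\!]:n\to n$, and $[\![C[t]]\!]=[\![C]\!]\circ[\![t]\!]$.

A *through edge* joins an input point to an output point. The *rank* of a diagram or context is its number of through edges. The rank of a composite is at most that of each factor. By planarity, the only diagram $r\to r$ of rank $r$ is the identity.

Say that $C$ *preserves* $L_i$ if $C[t]\in L_i\iff t\in L_i$ for all $t$.

*Step 1: a normal form for the binary letter.* Let $E$ have least rank $r$ among the contexts preserving both $L_1$ and $L_2$. Cutting its through edges gives $[\![E]\!]=U\circ V$ with $V:n\to r$ and $U:r\to n$. Put
$$\sigma(t)=V\circ[\![t]\!],\qquad F=V\circ[\![d_f]\!]\circ(U\otimes U),\qquad B(t,t')=E[f(E[t],E[t'])].$$
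Then $[\![B(t,t')]\!]=U\circ F\circ(\sigma(t)\otimes\sigma(t'))$.

Let $t_0\in L$. The contexts $B(\cdot,t_0)$ and $B(t_0,\cdot)$ preserve both languages, so their ranks are at least $r$. Hence
$$F\circ(\mathrm{id}\otimes\sigma(t_0))=\mathrm{id}=F\circ(\sigma(t_0)\otimes\mathrm{id}).\tag{1}$$

Name the two input blocks of $F$ by $x_1,\dots,x_r$ and $y_1,\dots,y_r$, and its outputs by $z_1,\dots,z_r$. By (1), every point is matched in $F$, and no edge stays within one of the three blocks. The blocks have equal sizes, so any two of them are joined by exactly $h=r/2$ edges. Write $\bar\jmath=r+1-j$. By planarity, the edges of $F$ are
$$\{x_j,z_j\},\qquad\{x_{\bar\jmath},y_j\},\qquad\{y_{\bar\jmath},z_{\bar\jmath}\}\qquad(1\le j\le h).\tag{2}$$

The first equation of (1) requires a path from $x_{\bar\jmath}$ to $z_{\bar\jmath}$. By (2), this forces $\sigma(t_0)$ to match $j$ with $\bar\jmath$. So all trees $t_0\in L$ have the same value
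$$\sigma(t_0)=\rho:=\{\{j,\bar\jmath\}\mid j\le h\}.$$

*Step 2: each language can be confined to outermost wires.* For $i=1,2$, let $C_i$ have least rank $r_i$ among the contexts preserving $L_i$. The context $M_i=g_{3-i}(C_i)$ preserves $L_i$ and sends every tree into $L_{3-i}$. Put $P_i=V\circ[\![M_i]\!]\circ U$. Then $P_i$ has rank at most $r_i$, and
$$\sigma(M_i[E[t]])=P_i\circ\sigma(t).$$
Taking $t\in L$ gives $P_i\circ\rho=\rho$.

It follows that every output point of $P_i$ is matched, and that every edge between two output points has the form $\{j,\bar\jmath\}$. Such an edge prevents through edges from ending between $j$ and $\bar\jmath$. So there is a number $h_i$ with $2h_i\le r_i$ such that:

- the through edges of $P_i$ end exactly at the points $j$ and $\bar\jmath$ with $j\le h_i$;
- $P_i$ contains the output edges $\{j,\bar\jmath\}$ for $h_i<j\le h$.

By symmetry, we may assume $h_1\le h_2$.

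*Step 3: a violation of $L_1$ cuts a wire needed for $L_2$.* The tree $b=M_1[E[a_1]]$ lies in $L_2\setminus L_1$. Its value $\beta=\sigma(b)=P_1\circ\sigma(a_1)$ contains the edges $\{j,\bar\jmath\}$ for $h_1<j\le h$. We have $\beta\ne\rho$, since otherwise $E[b]\notin L$ and $E[t_0]\in L$ would have the same diagram.

If $\beta$ matched every point $\bar\jmath$ with $j\le h_1$ to a point among $1,\dots,h_1$, planarity would give $\beta=\rho$. So there is $j\le h_1$ such that, in $\beta$, the point $\bar\jmath$ is either unmatched or matched to some $\bar k$ with $k\le h_1$.

The context $B(b,M_2[E[\cdot]])$ preserves $L_2$. Its diagram is
$$U\circ F\circ(\beta\otimes P_2)\circ V.$$
Each through edge of $F\circ(\beta\otimes P_2)$ begins with one of the $2h_2$ through edges of $P_2$. Since $j\le h_1\le h_2$, one of the latter ends at $y_j$. By (2), its path continues to $x_{\bar\jmath}$. There it either stops, or goes on to $x_{\bar k}$, then to $y_k$, and then back to the input along another through edge of $P_2$. In both cases it misses the output.

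This context therefore has rank less than $2h_2\le r_2$, which contradicts the minimality of $r_2$. ∎

The language $L$ is first-order. With the exchange rule it is also λ-definable, by running the two transducers of Example 3.2 on the components of a Church-encoded pair.

## 5 Conclusion

On trees, planarity guarantees first-order definability where aperiodicity does not, and with look-around it characterizes first-order logic. On unary trees, Section 4 gives a proof of the soundness half of the main theorem of [13] that uses no semigroup theory. We end with one more application and some questions.

### 5.1 A variation: non-affine use of the input

Recall that $\mathrm{Str}_\Sigma=(o\multimap o)\to\dots\to(o\multimap o)\to o\to o$, with one argument $o\multimap o$ per letter, and that $\tau[\kappa]$ denotes $\tau$ with $\kappa$ substituted for $o$.

The *composition by substitution* of $f:\Sigma^*\to I^*$ with $(g_i:\Sigma^*\to\Gamma^*)_{i\in I}$ maps $w$ to $g_{i_1}(w)\cdots g_{i_\ell}(w)$, where $f(w)=i_1\cdots i_\ell$ [9]. The *first-order polyblind* functions form the closure of the first-order string transductions under this operation. The following was conjectured in [13, §5.2]. For the commutative analogue, see [8, §5.3].

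**Theorem 5.1.** *A string function is first-order polyblind if and only if it is computed by a closed λ℘-term of type $\mathrm{Str}_\Sigma[\kappa]\to\mathrm{Str}_\Gamma$ for some purely affine $\kappa$.*

*Proof. From terms to functions.* Apply the term to an unrestricted variable $s$ and to the constants of $\Gamma$, including the end marker, and normalize. A normal term of purely affine type is either an affine abstraction or a head applied to arguments. If the head is $s$, it must receive all its unrestricted arguments. So our normal form is built by the rules of Section 2.2, with *calls* $s\,d_1\cdots d_{|\Sigma|}\,d_\epsilon:\kappa$ as additional leaves. The arguments of a call have no free affine variable and are built in the same way.

For such a term $u$ without free affine variables and a word $w$, let $u^w$ be the purely affine term obtained by unfolding every call along $w$. It is a reduct of $u$ with the encoding of $w$ substituted for $s$. Use the interpretation of Section 4.2, with $c_0=c$ for each unary constant $c$ and all other labels empty. A closed term of type $o$ then denotes a single edge labelled by its output word.

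Call *shape* a diagram with its labels erased. We prove by induction on the nesting of calls that:

1. the words $w$ for which $[\![u^w]\!]$ has a given shape form a first-order language;
2. the label of a given edge of $[\![u^w]\!]$, taken to be empty if the edge is absent, is a first-order polyblind function of $w$.

Suppose first that $u$ is a call. By (1) for its arguments, we can distinguish cases on their shapes in first-order logic. In each case, replace the label of every edge of every argument by a fresh letter. By Lemma 4.4, the shape of the result is first-order, and each of its labels is a first-order transduction of $w$. Putting the actual labels back is a composition by substitution.

For general $u$, the diagram $[\![u^w]\!]$ is a fixed composite of the diagrams of its constants and outermost calls. Here we use that unused variables only add unmatched points, which is an immediate induction on derivations. The shape of $[\![u^w]\!]$ is thus determined by the shapes of these calls. Each of its labels is a concatenation of their labels and of constants, selected by those shapes. This is again a composition by substitution.

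*From functions to terms.* By induction on its definition, a first-order polyblind function can be presented as follows. There are first-order transductions
$$f_\nu:\Sigma^*\to(\{1,\dots,\nu-1\}\sqcup\Gamma)^*\qquad(\nu\in N=\{1,\dots,k\}).$$
The word $g_\nu(w)$ is obtained from $f_\nu(w)$ by replacing each number $\mu$ with $g_\mu(w)$, and the function is $g_k$.

The map sending $\nu w$ to $f_\nu(w)$, and all other words to the empty word, is a first-order transduction. By [13, Theorem 1.1], it is computed by a closed term $T:\mathrm{Str}_{N\sqcup\Sigma}[\kappa_0]\multimap\mathrm{Str}_{N\sqcup\Gamma}$. Substitute $o\multimap o$ for $o$ in its typing, and put $\kappa=\kappa_0[o\multimap o]$.

Let $s:\mathrm{Str}_\Sigma[\kappa]$ and the output letters $b_1,\dots,b_m$ be unrestricted variables. If $s$ encodes $w$, then $s_\nu=\lambda\vec n\,\vec a\,e.\;n_\nu\,(s\,\vec a\,e)$ encodes $\nu w$. Write $h^+=\lambda x.\,h\circ x$, and define successively
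$$H_\nu=T\;s_\nu\;H_1^+\cdots H_{\nu-1}^+\;\mathsf I^+\cdots\mathsf I^+\;b_1^+\cdots b_m^+\;\mathsf I\ :\ o\multimap o,$$
where the copies of $\mathsf I^+$ stand for the unused letters $\nu,\dots,k$. These terms have no free affine variable, so they are valid arguments. By induction on $\nu$, the term $H_\nu$ prepends $g_\nu(w)$ to its argument. Hence $\lambda s\,\vec b\,\epsilon.\;H_k\,\epsilon$ computes $g_k$. ∎

### 5.2 Perspectives

Commutative affine transducers preceded by an MSO relabelling compute all MSO tree transductions [12]. We have not determined which first-order transductions are computed by a λ℘-cascade followed by a λ℘-transducer.

Our cascades use both Until and Since. It would be interesting to know what remains when queries may only inspect the subtree below a node. Without planarity, nesting tree-walking devices leads to transitive closure logics [7].

Finally, we do not know whether λ℘-definability of a regular tree language is decidable. By Theorem 1.3, it cannot be characterized by a class of finite algebras closed under products.

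## References

1. K. Auinger. Pseudovarieties generated by Brauer type monoids. *Forum Mathematicum* 26, 2014.
2. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *Journal of the ACM* 41, 1994.
3. D. A. Mix Barrington, C.-J. Lu, P. B. Miltersen and S. Skyum. Searching constant width mazes captures the AC⁰ hierarchy. *STACS*, 1998.
4. M. Bojańczyk. Languages recognised by finite semigroups, and their generalisations to objects such as trees and graphs, with an emphasis on definability in monadic second-order logic. arXiv:2008.11635, 2020.
5. M. Bojańczyk and A. Doumane. First-order tree-to-tree functions. *LICS*, 2020. arXiv:2002.09307.
6. M. Bojańczyk, H. Straubing and I. Walukiewicz. Wreath products of forest algebras, with applications to tree logics. *Logical Methods in Computer Science* 8(3), 2012.
7. J. Engelfriet and H. J. Hoogeboom. Automata with nested pebbles capture first-order logic with transitive closure. *Logical Methods in Computer Science* 3(2), 2007.
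8. L. T. D. Nguyễn. *Implicit automata in linear logic and categorical transducer theory*. PhD thesis, Université Paris XIII, 2021.
9. L. T. D. Nguyễn, C. Noûs and C. Pradic. Comparison-free polyregular functions. *ICALP*, 2021.
10. L. T. D. Nguyễn, C. Noûs and C. Pradic. Two-way automata and transducers with planar behaviours are aperiodic. arXiv:2307.11057, 2023.
11. L. T. D. Nguyễn and C. Pradic. Implicit automata in typed λ-calculi I: aperiodicity in a non-commutative logic. *ICALP*, 2020.
12. L. T. D. Nguyễn and G. Vanoni. Slightly non-linear higher-order tree transducers. *STACS*, 2025. arXiv:2402.05854.
13. C. Pradic and I. Price. Implicit automata in λ-calculi III: affine planar string-to-string functions. *MFPS*, ENTICS 4, 2024. arXiv:2404.03985.
14. B.-H. Schlingloff. Expressive completeness of temporal logic of trees. *Journal of Applied Non-Classical Logics* 2, 1992.
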